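\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Endo}{\mathrm{End}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\chr}{\mathrm{char}}
\newcommand{\stmod}{\mbox{\underline{mod}-}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{therm}{Theorem}[section]
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}

\begin{document}

\title{Auslander-Reiten triangles and stable Calabi-Yau dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dugas determined which standard representation-finite self-injective algebras of torsion order $1$ have a weakly Calabi-Yau stable category, and he found that the dimension can depend on the characteristic of the field. We give a short proof of his theorem. By comparing two adjacent Auslander-Reiten triangles, we show that the suspension composed with the translation of the mesh category is a Serre functor. By suspending one Auslander-Reiten triangle, we then obtain the sign that accounts for the characteristic. The argument uses no bimodule resolutions, Nakayama automorphisms or derived categories.
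\end{abstract}

\maketitle

\section{Introduction}

A triangulated category is weakly Calabi-Yau when a positive power of its suspension $\Sigma$ is a Serre functor. For the stable categories of representation-finite self-injective algebras, this property was first examined by Erdmann and Skowro\'nski \cite{ES} and by Bia\l kowski and Skowro\'nski \cite{BS}. Here the Auslander-Reiten quiver tells us when $\Sigma^d$ agrees with the Serre functor on objects. The difficulty lies with the morphisms: Dugas discovered that agreement on objects is not sufficient, and he computed the correct dimensions for the standard algebras of torsion order $1$ in \cite[Theorem 6.1]{Dug}. The purpose of this note is to give an elementary proof of that theorem.

The proof in \cite{Dug} uses work of Buchweitz \cite{Buch} to turn the question into one about bimodule syzygies of the stable Auslander algebra. These are lifted, by means of smash products, from a preprojective algebra. The decisive sign then comes from the Nakayama automorphism of the latter, which Brenner, Butler and King computed diagram by diagram \cite{BBK}. A second approach, based on ideas of Keller \cite{KelCor}, appears in \cite[Section 9]{Dug}. It requires triangulated orbit categories \cite{Kel}, Amiot's structure theorem \cite{Amiot} and the relations among the autoequivalences of a Dynkin derived category \cite{MY}. Grant \cite{Grant} has explained how the signs in \cite{BBK} and \cite{MY} correspond. Ivanov and Volkov \cite{IV} settled the algebras left open in \cite{Dug}, which have torsion order $2$ or are nonstandard. Andreu Juan and Saor\'in \cite{AS} computed the Nakayama automorphism and the third bimodule syzygy of every finite-dimensional mesh algebra, and thereby described both the Serre functor and the suspension. Thus our contribution is the derivation of these functors from the axioms for triangles, and not their description.

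In Section 2 we set up notation and check that $\Sigma$ may be taken to preserve path length. Beyond basic Auslander-Reiten theory, the only result we quote is Gabriel's description of where the longest nonzero paths in a Dynkin mesh category end, and this yields the action of $\Sigma$ on objects. In Section 3 we show that a length-preserving automorphism $F$ is determined up to isomorphism by its action on objects and a single scalar $\chi(F)$. Section 4 is the core of the proof. There we find the Serre functor and compute $\chi(\Sigma)$, without distinguishing between Dynkin types. In Section 5 we solve a congruence and arrive at Dugas's result. (The notation is explained in Section 2.)

\vspace{2mm}
\noindent
{\bf Theorem 5.1} (Dugas). {\em Let $\Lambda$ be a standard self-injective algebra of type $(\Delta,f,1)$, and put $m=fm_\Delta$. There is a $d>0$ for which $\stmod\Lambda$ is $d$-Calabi-Yau exactly when $h^*_\Delta$ is prime to $m$. In that case the least such $d$ is the following.
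\begin{enumerate}
\item Suppose that $\Delta$ is $\mathbb{A}_1$, $\mathbb{D}_{2n}$, $\mathbb{E}_7$ or $\mathbb{E}_8$, and that $2\mid f$ or $\chr(k)=2$. Then $0<d\le m$ and $d\equiv 1-(h^*_\Delta)^{-1} \pmod m$.
\item Otherwise $d=1+2r$, where $0\le r<m$ and $r\equiv -h_\Delta^{-1}\pmod m$.
\end{enumerate}}
\vspace{2mm}

Several of the ideas we use come from earlier work. Building Serre duality from the connecting maps of Auslander-Reiten triangles is due to Reiten and Van den Bergh \cite[Section I.2]{RVdB}. The effect of the rotation sign on Serre duality was analyzed by Van den Bergh \cite[Appendix]{Bock} and by Keller \cite{KelCor}, and Proposition 4.2 can be viewed as a concrete counterpart of Keller's sign count in \cite[Theorem 9.5]{Dug}. Lemma 3.1 is a version of the criterion for inner automorphisms in \cite[Section 4]{AS}, a special case of which occurs in the proof of \cite[Theorem 6.3]{Dug}. We prove what we need from each of these sources.

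\section{Stable categories and mesh categories}

Let $k$ be an algebraically closed field and $D=\Hom_k(-,k)$. Functors are $k$-linear, and morphisms are composed from right to left. A {\it Serre functor} on a Hom-finite triangulated category $(\T,\Sigma)$ is an autoequivalence $S$ admitting isomorphisms $\T(y,Sx)\cong D\T(x,y)$ natural in $x$ and $y$. By Yoneda's lemma it is unique up to isomorphism. We call $\T$ {\it $d$-Calabi-Yau} if $\Sigma^d$ is a Serre functor. This is the weak Calabi-Yau property, which is the one treated in \cite[Section 2 and Theorem 6.1]{Dug}.

Let $\Delta$ be a simply laced Dynkin graph. Its Coxeter number $h=h_\Delta$ is $n+1$, $2n-2$, $12$, $18$ or $30$ for $\mathbb{A}_n$, $\mathbb{D}_n$, $\mathbb{E}_6$, $\mathbb{E}_7$ or $\mathbb{E}_8$ respectively, and $m_\Delta=h-1$. For $\mathbb{A}_1$, $\mathbb{D}_{2n}$, $\mathbb{E}_7$ and $\mathbb{E}_8$ we let $\pi$ be the identity of $\Delta$ and put $h^*_\Delta=h/2$. For the other graphs we let $\pi$ be the automorphism of order $2$ and put $h^*_\Delta=h$.

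Throughout, $\Lambda$ is a basic representation-finite self-injective algebra which is {\it standard of type} $(\Delta,f,1)$. This means that its category of indecomposable modules is the mesh category of its AR-quiver, and that its stable AR-quiver is
$$\Gamma=\Z\Delta/\langle\tau^m\rangle,\qquad m=fm_\Delta.$$
The frequency $f$ may be a fraction, and $2\mid f$ refers to its numerator. When $\pi=1$ the number $m_\Delta$ is odd, so $2\mid f$ just says that $m$ is even. The case $\Delta=\mathbb{A}_1$ is trivial, and {\it we exclude it until Section 5}.

To describe $\Gamma$, color the vertices of $\Delta$ even and odd so that neighbors have different colors. The vertices of $\Gamma$ are the pairs $(i,p)\in\Delta_0\times\Z/2m$ in which the parity of $p$ is the color of $i$. There is one arrow $(i,p)\to(j,p+1)$ for each neighbor $j$ of $i$, and $\tau(i,p)=(i,p-2)$. In particular $\Gamma$ has no loops or multiple arrows. For an arrow $\alpha:x\to y$ we write $\sigma\alpha$ for the arrow $\tau y\to x$, so that $\sigma^2\alpha=\tau\alpha$.

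The indecomposable objects of $\T=\stmod\Lambda$ form the mesh category $\C=k(\Gamma)$. This is the $k$-linear path category of $\Gamma$ with one relation $\sum_{\beta:z\to x}\beta\circ\sigma\beta=0$ for each vertex $x$. It is graded by path length, and we write $\C(x,y)_n$ for the homogeneous components. We identify $\T$ with the category of finite direct sums of objects of $\C$, so that functors may be defined and compared on $\C$. As a functor, $\tau$ will always mean the automorphism of $\C$ induced by the translation of $\Gamma$. Thus $\tau^m=1_\C$, and we assume nothing about the action of $D\mathrm{Tr}$ on morphisms. An automorphism of $\C$ is {\it graded} if it preserves degrees.

\begin{lemma}
The suspension of $\T$ is isomorphic to a graded automorphism of $\C$.
\end{lemma}

\noindent
{\it Proof.} Since $\Lambda$ is standard, the homomorphisms between its indecomposable modules, including the projective ones, are graded by path length. Let $P$ be the sum of the indecomposable projectives. Then $\Lambda=\Endo(P)$ is a graded algebra, each indecomposable $x=\Hom(P,x)$ is a graded module, and a path of length $n$ is a module map of degree $n$. Hence the two notions of degree on $\Hom(x,y)$ agree.

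For $x\in\Gamma_0$, the kernel of a graded projective cover of $x$ is isomorphic as a module to a vertex $\Omega x$ of $\Gamma$. As in \cite{GG}, the isomorphism can be chosen homogeneous: a sum of non-isomorphisms between indecomposables is a non-isomorphism, so some homogeneous component of any isomorphism is invertible. Homogeneous maps lift to homogeneous maps of projective covers. With these choices, the syzygy equivalence $\Omega$ is therefore an automorphism of $\C$ that takes each arrow to a homogeneous map. This map lies in $\rad\,\C\setminus\rad^2\C$, so it has degree $1$. Thus $\Omega$ is graded, and so is its inverse. $\Box$ \\

From now on $\Sigma$ denotes this graded automorphism, and we put $S=\Sigma\tau$.

The meshes of the AR-quiver of $\Lambda$ are almost split sequences. Indeed, the arrows give bases of $\rad/\rad^2$, so those ending at $x\in\Gamma_0$ form a minimal right almost split map. The arrows starting at $\tau x$ factor through its kernel, and they do so by an isomorphism because they are irreducible. In $\T$ we obtain AR-triangles (see \cite[Chapter I]{Hap})
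\begin{equation}\label{AR}
\tau x\xrightarrow{\ u_x\ }E_x\xrightarrow{\ v_x\ }x\xrightarrow{\ w_x\ }Sx,
\qquad E_x=\bigoplus_{\beta:z\to x}z,\quad u_x=(\sigma\beta)_\beta,\quad v_x=(\beta)_\beta .
\end{equation}
The map $w_x$ is nonzero and has the following familiar property.
\begin{equation}\label{factor}
\parbox{0.8\textwidth}{Given either a nonzero $\varphi:x\to y$ or a nonzero $\psi:y\to Sx$, one can choose the other map so that $\psi\varphi=w_x$.}
\end{equation}
To see this, complete $\varphi\neq0$ to a triangle $z\to x\to y\to\Sigma z$. The first map is not a split epimorphism, so $w_x$ annihilates it and hence factors through $\varphi$. The other case is dual.

Finally, we quote a classical fact about the mesh category of $\Z\Delta$ (\cite[Section 6.5]{Gab}; see also \cite[Section 3.2]{AS}): {\it the longest nonzero paths starting at $(i,p)$ have length $h-2$ and end at $(\pi i,p+h-2)$.} The same holds in $\C$, since paths and mesh relations lift uniquely to $\Z\Delta$ once a starting vertex is chosen. Apply \eqref{factor} to any such path $\varphi$. Only the degree $0$ part of $\psi$ contributes to $\psi\varphi$, so $\varphi$ ends at $Sx$ and is proportional to $w_x$. Therefore
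\begin{equation}\label{objects}
\C(x,Sx)_{h-2}=kw_x\qquad\mbox{and}\qquad \Sigma(i,p)=(\pi i,p+h).
\end{equation}

\section{Graded automorphisms of the mesh category}

Let $F$ be a graded automorphism of $\C$. It sends each arrow $\alpha:x\to y$ to a nonzero scalar $a_\alpha$ times the arrow $Fx\to Fy$. The mesh relation at $x$ goes to a nontrivial relation among paths of length $2$ ending at $Fx$, and this must be a multiple of the mesh relation at $Fx$. Hence the underlying quiver automorphism commutes with $\sigma$, and the scalar
\begin{equation}\label{c}
c_x=a_\beta\, a_{\sigma\beta}
\end{equation}
is the same for all arrows $\beta$ ending at $x$.

The $2m$ arrows of $\Gamma$ that lie over an edge $e$ of $\Delta$ form one $\sigma$-orbit, which is an oriented cycle $Z_e$. Let $i$ be either end of $e$. Grouping the arrows of $Z_e$ in pairs, we may define
\begin{equation}\label{chi}
\chi(F)=\prod_{\alpha\in Z_e}a_\alpha=\prod_{x\ \mathrm{over}\ i}c_x\ \in k^\times .
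\end{equation}
As $\Delta$ is connected, this is independent of $e$ and $i$. Graded automorphisms permute the cycles $Z_e$, so $\chi(FG)=\chi(F)\chi(G)$. Clearly $\chi(\tau)=1$.

\begin{lemma}
A graded automorphism $F$ of $\C$ is isomorphic to $1_\C$ if and only if it fixes every vertex and $\chi(F)=1$.
\end{lemma}

\noindent
{\it Proof.} Distinct vertices are not isomorphic, so we may assume that $F$ fixes every vertex. Then $F\cong1_\C$ if and only if there are scalars $b_x\in k^\times$ with
\begin{equation}\label{b}
b_y=a_\alpha b_x\qquad\mbox{for each arrow }\alpha:x\to y.
\end{equation}
Indeed, such scalars form an isomorphism $1_\C\to F$, and the degree $0$ parts of any isomorphism $1_\C\to F$ satisfy \eqref{b}.

On a single cycle $Z_e$, the equations \eqref{b} can be solved exactly when $\chi(F)=1$. Over an end $i$ of $e$, any solution satisfies $b_x=c_xb_{\tau x}$. So if two edges meet at $i$, the solutions on their cycles are proportional over $i$. Since $\Delta$ is a tree, we can rescale these solutions one edge at a time to obtain a solution on all of $\Gamma$. $\Box$

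\section{The Serre functor and the suspension}

For $x=(i,p)$, let $t_x$ be the linear form on $\C(x,Sx)$ that vanishes outside degree $h-2$ and satisfies
$$t_x(w_x)=(-1)^p.$$
By \eqref{factor}, the pairing
\begin{equation}\label{pairing}
\C(y,Sx)\times\C(x,y)\longrightarrow k,\qquad(\psi,\varphi)\mapsto t_x(\psi\varphi)
\end{equation}
is nondegenerate. It puts $\C(y,Sx)_{h-2-n}$ in duality with $\C(x,y)_n$.

\begin{propos}
For all $\varphi:x\to y$ and $\psi:y\to Sx$ in $\C$ we have
\begin{equation}\label{trace}
t_x(\psi\circ\varphi)=t_y(S\varphi\circ\psi).
\end{equation}
Consequently $S=\Sigma\tau$ is a Serre functor on $\T$.
\end{propos}

\noindent
{\it Proof.} The pairing \eqref{pairing} is visibly natural in $y$, and \eqref{trace} says that it is natural in $x$. By linearity and induction on path length, it suffices to prove \eqref{trace} when $\varphi$ is an arrow $\alpha:x\to y$.

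In this case $\tau y$ is a summand of $E_x$, with inclusion $\iota$, and $x$ is a summand of $E_y$, with projection $q$. We have $qu_y=\sigma\alpha=v_x\iota$. Hence there is a morphism from the triangle \eqref{AR} for $y$ to the rotation of the one for $x$:
$$\xymatrix@C=3.5pc{
\tau y\ar[r]^{u_y}\ar[d]_{\iota} & E_y\ar[r]^{v_y}\ar[d]_{q} & y\ar[r]^{w_y}\ar@{-->}[d]^{\gamma} & Sy\ar[d]^{\Sigma\iota}\\
E_x\ar[r]_{v_x} & x\ar[r]_{w_x} & Sx\ar[r]_{-\Sigma u_x} & \Sigma E_x .}$$
Restrict the middle square to the summand $x$ of $E_y$, and project the right square to the summand $Sy$ of $\Sigma E_x$. Since the component of $u_x$ at $\tau y$ is $\tau\alpha$, we get
$$\gamma\circ\alpha=w_x\qquad\mbox{and}\qquad S\alpha\circ\gamma=-w_y .$$
The vertices $x$ and $y$ have opposite parities, so the two sides of \eqref{trace} take the same nonzero value at $\psi=\gamma$. Both sides are linear in $\psi$ and depend only on its component in $\C(y,Sx)_{h-3}$. This space is dual to $\C(x,y)_1=k\alpha$, so it is one-dimensional. Hence the two sides agree for every $\psi$. $\Box$ \\

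It remains to find $\chi(\Sigma)$. We do so by applying each of $S$ and $\Sigma$ to the maps $w_x$.

\begin{propos}
We have $\chi(\Sigma)=(-1)^{m(h-1)}$.
\end{propos}

\noindent
{\it Proof.} Taking $\varphi=w_x$ and $\psi=1_{Sx}$ in \eqref{trace} gives $t_x(w_x)=t_{Sx}(Sw_x)$. Since $S$ is graded, $Sw_x$ is a multiple of $w_{Sx}$ by \eqref{objects}. Since $S$ raises the coordinate $p$ by $h-2$, it follows that
\begin{equation}\label{Sw}
Sw_x=(-1)^h\,w_{Sx}.
\end{equation}

Now let $a_\alpha$ and $c_x$ be the scalars attached to $F=\Sigma$ in Section 3, and put $z=\Sigma x$. Rotating \eqref{AR} three times gives the triangle $(-\Sigma u_x,-\Sigma v_x,-\Sigma w_x)$. Let $\delta$ be the diagonal automorphism of $\Sigma E_x=E_z$ with entries $-a_{\sigma\beta}$. Then $-\Sigma u_x=\delta u_z$, while $-\Sigma v_x\circ\delta=c_xv_z$ by \eqref{c}. Transporting the triangle along the isomorphisms $(1,\delta,c_x)$, we see that $(u_z,v_z,-c_x\Sigma w_x)$ is a triangle. Comparing it with $(u_z,v_z,w_z)$ yields an endomorphism $\theta$ of $z$ with
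$$\theta v_z=v_z\qquad\mbox{and}\qquad w_z\theta=-c_x\Sigma w_x .$$
As $v_z$ is nonzero and homogeneous, the degree $0$ part of $\theta$ is $1_z$. As $w_z$ has maximal degree, we then have $w_z\theta=w_z$. Thus
\begin{equation}\label{Sigmaw}
w_{\Sigma x}=-c_x\,\Sigma w_x .
\end{equation}

Substitute \eqref{Sigmaw}, with $\tau x$ in place of $x$, into \eqref{Sw}. After cancelling $\Sigma$ we are left with
$$\tau(w_x)=(-1)^{h-1}c_{\tau x}\,w_{\tau x}.$$
Applying this $m$ times and using \eqref{chi}, we find $w_x=\tau^m(w_x)=(-1)^{m(h-1)}\chi(\Sigma)\,w_x$. $\Box$

\section{Calabi-Yau dimensions in torsion order 1}

We now combine these results, allowing $\Delta=\mathbb{A}_1$ once more.

\begin{therm}[{Dugas \cite[Theorem 6.1]{Dug}}]
Let $\Lambda$ be a standard self-injective algebra of type $(\Delta,f,1)$, and put $m=fm_\Delta$. There is a $d>0$ for which $\stmod\Lambda$ is $d$-Calabi-Yau exactly when $h^*_\Delta$ is prime to $m$. In that case the least such $d$ is the following.
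\begin{enumerate}
\item Suppose that $\Delta$ is $\mathbb{A}_1$, $\mathbb{D}_{2n}$, $\mathbb{E}_7$ or $\mathbb{E}_8$, and that $2\mid f$ or $\chr(k)=2$. Then $0<d\le m$ and $d\equiv 1-(h^*_\Delta)^{-1} \pmod m$.
\item Otherwise $d=1+2r$, where $0\le r<m$ and $r\equiv -h_\Delta^{-1}\pmod m$.
\end{enumerate}
\end{therm}

\noindent
{\it Proof.} If $\Delta=\mathbb{A}_1$, then $\Gamma$ has no arrows and the identity is a Serre functor. The AR-triangles have zero middle terms, so $\Sigma$ acts as $\tau^{-1}$ and permutes the $m$ vertices cyclically. The least $d$ is therefore $m$. Since $h=2$ and $h^*_\Delta=1$, this is the value given in both (1) and (2).

Now let $\Delta\neq\mathbb{A}_1$. By Proposition 4.1, $\T$ is $d$-Calabi-Yau if and only if $\tau^{-1}\Sigma^{d-1}\cong1_\C$. By Lemma 3.1, formula \eqref{objects} and Proposition 4.2, this holds if and only if
\begin{equation}\label{criterion}
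\pi^{d-1}=1,\qquad (d-1)h\equiv-2\pmod{2m},\qquad (-1)^{m(h-1)(d-1)}=1\ \mbox{ in }k.
\end{equation}

In case (1) the first and third conditions are automatic, and the second reads $(d-1)h^*_\Delta\equiv-1\pmod m$. This is solvable exactly when $(h^*_\Delta,m)=1$, and its least positive solution is as stated.

In case (2), either $\pi$ has order $2$, or else $\pi=1$, $m(h-1)$ is odd and $\chr(k)\ne2$. Either way, the first and third conditions together say precisely that $d$ is odd. For $d=1+2r$ the second condition reads $rh\equiv-1\pmod m$. This is solvable exactly when $(h,m)=1$, and its least solution $r\ge0$ is as stated. Finally, $(h,m)=(h^*_\Delta,m)$, because either $h=h^*_\Delta$, or $h=2h^*_\Delta$ and $m$ is odd. $\Box$ \\

\noindent
{\bf Example.} For the standard algebra of type $(\mathbb{D}_6,1/3,1)$ we have $m=3$, $h=10$ and $\pi=1$. Thus $\Sigma^3$ fixes every vertex, while $\chi(\Sigma^3)=-1$. By Lemma 3.1, $\Sigma^3$ is isomorphic to the identity only in characteristic $2$, which is the phenomenon reported in the introduction of \cite{Dug}. The Calabi-Yau dimension is $2$ in that characteristic and $5$ in all others.

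\end{document}
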